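\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the Ornstein--Uhlenbeck asymptotics\\
for the stochastic lattice wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komorowski, Olla and Ryzhik proved that the phase compensated wave function of a harmonic chain with a weak conservative noise converges to a time inhomogeneous Ornstein--Uhlenbeck process. They treated initial data of finite energy and homogeneous Gaussian data by two separate arguments. We give a short proof of both theorems. The first follows from the conservation of energy and one Riemann--Lebesgue lemma. The second is reduced to the finite energy case by conditioning on the noise and reversing time, so that no moment hierarchy is needed.
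\end{abstract}

\section{Introduction}

The normal modes of a harmonic chain never exchange energy, so a model of heat conduction needs some additional scattering. A tractable choice is a random local exchange of momenta that preserves the total energy and momentum, see \cite{BBO}. Suppose that this exchange has a small intensity $\eps$. Basile, Olla and Spohn \cite{BOS} showed that, at times $t/\eps$, the mean energy of the mode $k$ asymptotically obeys the kinetic equation
\begin{equation}\label{kin}
\partial_t\bar\cE(t,k)=\int_\T R(k,k')\,[\bar\cE(t,k')-\bar\cE(t,k)]\,dk'.
\end{equation}

Komorowski, Olla and Ryzhik \cite{KOR} found the limit of the wave function itself. After its free phase is removed, as in the work \cite{BKR} on the Schr\"odinger equation, the wave function converges in law to an Ornstein--Uhlenbeck process whose forcing is determined by \eqref{kin}. For data of finite energy this holds mode by mode, and the randomness disappears upon integration in $k$ (Theorem 3.1 of \cite{KOR}). For homogeneous Gaussian data it holds in a space of distributions (Theorem 3.3 of \cite{KOR}).

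In \cite{KOR} the first theorem is obtained from the martingale central limit theorem and the self-averaging of the energy. This involves an iteration for $L^p$ bounds, It\^o expansions of monomials of degrees one, two and four, and compactness arguments in weak topologies. The second theorem is proved afresh. Its proof uses results of \cite{BOS}, derives the equations for the moments of all orders, averages them, and identifies their limit with the Gaussian moments.

Our purpose is to prove both theorems more simply. We rely on two observations.

The first is that conservation of energy bounds the quadratic variation of each single mode by a \emph{deterministic} constant. Hence all products of compensated modes are H\"older continuous in the mean, uniformly in $\eps$, and one Riemann--Lebesgue lemma removes every oscillating term. One Gronwall argument then shows that both the wave function and its energy are self-averaging. In this part we keep the plan of \cite{KOR}, namely self-averaging followed by the central limit theorem, but dispense with the three tools listed above.

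The second observation is that the homogeneous case needs no asymptotic analysis of its own. Given the noise, the solution is a linear image of the initial data, so it is \emph{exactly} Gaussian, and only its conditional covariance has to be found. This covariance involves the transposed propagator applied to a test function. By time reversal, that is a solution of the original equation with finite energy, to which the self-averaging result applies.

Several of these ideas are familiar from other problems. Laws of noisy harmonic chains are treated as mixtures of Gaussian measures in, for example, \cite{S}. The dynamics of a deterministic crystal is transferred to the test function in \cite{DKS}. Time reversal of stochastic flows is classical \cite{K}, and so is the half period shift in Lemma \ref{RL}. For the related It\^o--Schr\"odinger equation, Gaussian limits have been obtained by martingales combined with a diagram expansion \cite{GK}, and by moment equations \cite{BN}. Self-averaging of the energy on the diffusive scale, for a chain with velocity flips, is proved in \cite{KOS}. We know of no earlier proof of the two theorems other than that of \cite{KOR}. None of these works is used below: we need only textbook facts from analysis and stochastic calculus.

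Section \ref{s2} describes the model, and Section \ref{s3} states the two theorems. Finite energy data are treated in Section \ref{s4} and homogeneous data in Section \ref{s5}. The appendix checks that the equation is well posed.

\section{Preliminaries}\label{s2}

\subsection{The chain of oscillators}

Let $\T=\mathbb R/\Z$ and $e_y(k)=e^{-2\pi iyk}$. A sequence $(\gamma_y)_{y\in\Z}$ has the Fourier transform $\hat\gamma=\sum_y\gamma_ye_y$, and $\check f$ denotes the inverse transform of $f$. The space $H^m=H^m(\T)$ has the norm given by $\|f\|_{H^m}^2=\sum_y(1+y^2)^m|\check f_y|^2$. On $L^2=H^0$ we write
\[
\langle f,g\rangle=\int_\T fg^*\,dk,\qquad (f,g)=\mathrm{Re}\,\langle f,g\rangle,\qquad \|f\|^2=(f,f),
\]
where $*$ is complex conjugation. Our operators are only real linear, and $B\tr$ is the transpose of $B$ with respect to $(\cdot,\cdot)$.

For a real sequence $\mathfrak p$, let $S_x\mathfrak p$ vanish outside the sites $x-1,x,x+1$, and take there the values
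\[
\mathfrak p_x-\mathfrak p_{x+1},\qquad \mathfrak p_{x+1}-\mathfrak p_{x-1},\qquad \mathfrak p_{x-1}-\mathfrak p_x,
\]
respectively. The matrix $S_x$ is skew-symmetric. Formally, the positions and momenta satisfy
\[
d\mathfrak q=\mathfrak p\,dt,\qquad
d\mathfrak p=-\alpha*\mathfrak q\,dt+\frac\eps2\sum_xS_x^2\mathfrak p\,dt+\sqrt\eps\sum_xS_x\mathfrak p\,dw_x .
\]
Here $w_x$, $x\in\Z$, are independent standard real Brownian motions with respect to a filtration $(\mathcal F_t)$. The hypotheses on the coupling are those of \cite{KOR}:
\begin{itemize}
\item[a1)] $\alpha_y$ is real and decays exponentially in $|y|$;
\item[a2)] $\hat\alpha$ is real, $\hat\alpha(k)>0$ for $k\ne0$, and $\hat\alpha''(0)>0$ if $\hat\alpha(0)=0$.
\end{itemize}
Thus $\hat\alpha$ is even and real analytic. The dispersion relation is $\om=\hat\alpha^{1/2}$.

\subsection{The equation for the wave function}

Let $Kf(k)=f^*(-k)$; on the lattice this is complex conjugation. Let $Y_xf$ be the Fourier transform of $iS_x(\mathrm{Im}\,\check f)$. Since $\mathrm{Im}\,\check f$ has the transform $(f-Kf)/(2i)$, we have
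\begin{equation}\label{Y}
Y_xf(k)=i\int_\T r(k,q)\,(f-Kf)(k-q)\,e_x(q)\,dq,
\end{equation}
where
\[
r(k,k-l)=\sin2\pi k+\sin2\pi l-\sin2\pi(k+l)=4\sin(\pi k)\sin(\pi l)\sin\pi(k+l).
\]
The scattering kernel and the damping coefficient are
\begin{gather}
R(k,k')=r^2(k,k-k')+r^2(k,k+k'),\notag\\
\hat\beta(k)=2\int_\T R(k,k')\,dk'=4\int_\T r^2(k,q)\,dq=8\sin^2(\pi k)\,[1+2\cos^2(\pi k)].\label{beta}
\end{gather}
The wave function $\hat\psi^{(\eps)}(t)=\om\hat{\mathfrak q}(t/\eps)+i\hat{\mathfrak p}(t/\eps)$ is defined rigorously as the solution of
\begin{equation}\label{sde}
d\hat\psi^{(\eps)}=A\hat\psi^{(\eps)}dt+\sum_xY_x\hat\psi^{(\eps)}dw_x,\qquad
A=-\frac{i\om}\eps-\frac{\hat\beta}4(I-K),
\end{equation}
with $\hat\psi^{(\eps)}(0)=\hat\psi$. This is the equation of \cite[Section 2.2]{KOR}, where $Y_xf$ is written $Q[f](e_x)$.

The operator $K$ is a symmetric involution. It commutes with $\om$ and $\hat\beta$, and anticommutes with $i$. These facts and the lattice definition of $Y_x$ give
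\begin{equation}\label{sym}
A\tr=KAK,\qquad Y_x\tr=KY_x=Y_xK=-Y_x .
\end{equation}

\begin{prop}\label{wp}
Let $m=0$ or $1/2<|m|<3/2$. Then multiplication by $\om$ is bounded on $H^m$. If $\hat\psi$ is $\mathcal F_0$-measurable and $\E\|\hat\psi\|_{H^m}^2<\infty$, then \eqref{sde} has a unique solution with continuous paths in $H^m$, and
$\E\|\hat\psi^{(\eps)}(t)\|^2_{H^m}\le C_{\eps,t}\,\E\|\hat\psi\|^2_{H^m}$. For $m=0$, almost surely
\begin{equation}\label{cons}
\|\hat\psi^{(\eps)}(t)\|=\|\hat\psi\|,\qquad t\ge0.
\end{equation}
\end{prop}

The proof is in Appendix \ref{app}. By uniqueness, the solutions obtained for different $m$ agree.

\subsection{Removing the free phase}

Let $E_t$ be multiplication by $e^{-i\om t/\eps}$. It is a norm continuous group on each of the spaces in Proposition \ref{wp}, and $KE_t=E_{-t}K$. The compensated wave function is
\[
\tilde\psi^{(\eps)}(t)=E_{-t}\hat\psi^{(\eps)}(t).
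\]
In the proofs we call it $u(t)$ and suppress $\eps$. Equation \eqref{sde} is equivalent to
\begin{equation}\label{u}
u(t)=u(0)-\frac{\hat\beta}4\int_0^tu(s)\,ds+D(t)+M(t),
\end{equation}
where
\begin{equation}\label{DM}
D(t)=\frac{\hat\beta}4\int_0^te^{2i\om s/\eps}Ku(s)\,ds,\qquad
M(t)=\sum_x\int_0^tE_{-s}Y_xE_su(s)\,dw_x(s).
\end{equation}

\section{The limit theorems}\label{s3}

Both theorems assume the non-resonance hypothesis of \cite{KOR}.

\medskip\noindent
{\bf Condition $\om$).} For all $k\ne l$ and all $\si_1,\si_2,\si_3\in\{-1,1\}$, the set of $q\in\T$ such that
\[
\om(k)+\si_3\,\om(q-k)=\si_1[\om(l)+\si_2\,\om(q-l)]
\]
has Lebesgue measure zero.
\medskip

This excludes a constant $\om$. Since $\om^2$ is analytic, every level set of $\om$ is then finite.

Write \eqref{kin} as $\partial_t\bar\cE=\cL\bar\cE$. The operator $\cL$ is bounded on each $L^p(\T)$, is symmetric on $L^2$, and commutes with the reflection $k\mapsto-k$. Given an initial energy density $\cE_0\ge0$, put
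\begin{equation}\label{cR}
\bar\cE(t)=e^{t\cL}\cE_0,\qquad \cR(t,k)=\int_\T R(k,k')\bar\cE(t,k')\,dk'.
\end{equation}
A standard complex Gaussian variable has independent $N(0,1/2)$ real and imaginary parts. Standard complex Brownian motions are normalized in the same way.

\subsection{Initial data of finite energy}

Here $\hat\psi$ is deterministic and $\cE_0=|\hat\psi|^2$.

\begin{thm}[{\cite[Theorem 3.1]{KOR}}]\label{T1}
Assume condition $\om)$.

(i) Let $\hat\psi\in H^m$ for some $m>1/2$. Then, almost surely, $\tilde\psi^{(\eps)}(t)\in C(\T)$ for all $t\ge0$. For any $k_1,\dots,k_n\in\T$, the process $(\tilde\psi^{(\eps)}(\cdot,k_j))_{j\le n}$ converges in law in $C([0,\infty);\mathbb C^n)$, as $\eps\to0$, to $(\tilde\psi(\cdot,k_j))_{j\le n}$. Here
\begin{equation}\label{OU1}
d\tilde\psi(t,k)=-\frac{\hat\beta(k)}4\tilde\psi(t,k)\,dt+\cR^{1/2}(t,k)\,dB_k(t),\qquad\tilde\psi(0,k)=\hat\psi(k),
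\end{equation}
and $B_k$, $k\in\T$, are independent standard complex Brownian motions.

(ii) Let $\hat\psi\in L^2$. For every $f\in L^2$ and $T>0$, as $\eps\to0$,
\[
\sup_{t\le T}\big|\langle\tilde\psi^{(\eps)}(t)-e^{-\hat\beta t/4}\hat\psi,f\rangle\big|\to0\quad\text{in probability.}
\]
\end{thm}

\subsection{Homogeneous Gaussian initial data}

Now let $\cE_0\ge0$ be bounded and measurable, and let
\begin{equation}\label{data}
\hat\psi=\sum_{y\in\Z}\xi_y\,\cE_0^{1/2}e_y .
\end{equation}
The $\xi_y$ are independent standard complex Gaussian variables. They are $\mathcal F_0$-measurable, and so independent of the noise. Let $W(t)=\sum_yb_y(t)e_y$, where the $b_y$ are independent standard complex Brownian motions, independent of $\hat\psi$. The limiting equation is
\[
d\bar\psi_*(t)=-\frac{\hat\beta}4\bar\psi_*(t)\,dt+\cR^{1/2}(t)\,dW(t),\qquad \bar\psi_*(0)=\hat\psi,
\]
and its solution is
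\begin{equation}\label{OU2}
\bar\psi_*(t)=e^{-\hat\beta t/4}\hat\psi+\int_0^te^{-\hat\beta(t-s)/4}\,\cR^{1/2}(s)\,dW(s).
\end{equation}
For $g\in L^2$ we have $\sum_y\|ge_y\|^2_{H^{-m}}=\|g\|^2\sum_z(1+z^2)^{-m}$. Hence, for $m>1/2$, the series \eqref{data} converges in mean square in $H^{-m}$, and $\bar\psi_*$ is a continuous $H^{-m}$-valued process.

\begin{thm}[{cf.\ \cite[Theorem 3.3]{KOR}}]\label{T2}
Assume condition $\om)$, and let $1/2<m<3/2$. For the data \eqref{data}, the process $\tilde\psi^{(\eps)}$ converges in law in $C([0,\infty);H^{-m})$ to $\bar\psi_*$, as $\eps\to0$.
\end{thm}

\noindent{\bf Remark.} This contains the statement in \cite{KOR}. There $H^{-m}$ carries the weak topology rather than the norm topology, and $\cE_0$ has summable Fourier coefficients, which makes it bounded. The circular symmetry of $\xi_y$ and $b_y$ is the convention used in Sections 5.1 and 5.5 of that paper.

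\section{Proof of Theorem \ref{T1}}\label{s4}

Fix $m\in(1/2,3/2)$ and $L<\infty$. We consider deterministic data such that
\begin{equation}\label{L}
u(0)\in H^m,\qquad\sup_k|u(0,k)|\le L.
\end{equation}
The data may depend on $\eps$; this will be needed in Section \ref{s5}. Since $H^m\subset C(\T)$, the terms of \eqref{u} are continuous in $(t,k)$, and that equation holds at each $k$. Constants $C$ depend on the data only through $L$, and never on $\eps$ or on wave numbers.

For a process $Z$ with values in $L^2$, set
\[
\wn Z_T=\sup_{\|f\|\le1}\E\sup_{t\le T}|\langle Z(t),f\rangle| .
\]
Both theorems rest on the following self-averaging property.

\begin{prop}\label{LLN}
Assume \eqref{L} and condition $\om)$. Let
\[
v_1(t)=u(t)-e^{-\hat\beta t/4}u(0),\qquad v_2(t)=|u(t)|^2-e^{t\cL}|u(0)|^2 .
\]
Then $\wn{v_1}_T+\wn{v_2}_T\to0$ as $\eps\to0$, for every $T>0$.
\end{prop}

We prove it after three lemmas. They concern families of continuous complex processes, indexed by $\eps$ and possibly by some wave numbers. Call such a family $X$ \emph{slow} if, for all $p\ge2$ and $T>0$,
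\[
\E\sup_{t\le T}|X(t)|^p\le C_{p,T},\qquad\E|X(t)-X(s)|^p\le C_{p,T}|t-s|^{p/2}\quad(s,t\le T).
\]
Conjugates of slow families are slow. So are their products, by H\"older's inequality.

Write $Z\approx Z'$ if, for every $T$, the quantity $\E\sup_{t\le T}|Z(t)-Z'(t)|^2$ is bounded uniformly in all the indices and tends to $0$ as $\eps\to0$ with the wave numbers fixed. Finally, $[\cdot,\cdot]$ denotes the complex bilinear quadratic covariation.

\begin{lm}\label{slow}
The family $u(\cdot,k)$ is slow.
\end{lm}

\begin{proof}
By \eqref{Y}, Parseval's identity in $x$, and \eqref{cons},
\begin{equation}\label{qv}
\frac d{dt}[M(k),M^*(k)]_t=\int_\T r^2(k,q)\,\big|(I-K)\hat\psi^{(\eps)}(t,k-q)\big|^2dq\le64L^2 .
\end{equation}
So $M(\cdot,k)$ is slow, by the Burkholder--Davis--Gundy inequality. The drift in \eqref{u} at $\pm k$ is bounded by $Ca(t)$, where $a(t)=|u(t,k)|+|u(t,-k)|$. Gronwall's inequality gives, path by path,
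\[
\sup_{t\le T}a(t)\le C\Big(L+\sup_{t\le T}|M(t,k)|+\sup_{t\le T}|M(t,-k)|\Big).
\]
This yields the first bound in the definition. The second then follows from \eqref{u}.
\end{proof}

\begin{lm}\label{RL}
Let $X$ be slow, and let $\Omega\ne0$ be real and independent of $\eps$. Then
\[
I(t):=\int_0^te^{i\Omega s/\eps}X(s)\,ds\approx0 .
\]
\end{lm}

\begin{proof}
The uniform bound follows from $|I(t)|\le t\sup_{s\le t}|X(s)|$, which holds for every $\Omega$. A shift of $s$ by $h=\pi\eps/|\Omega|$ changes the sign of the exponential. Therefore
\[
2I(t)=\int_0^te^{i\Omega s/\eps}\big(X(s)-X(s+h)\big)\,ds+\Big(\int_0^h-\int_t^{t+h}\Big)e^{i\Omega s/\eps}X(s)\,ds .
\]
For $h\le1$ this gives $\E\sup_{t\le T}|I(t)|^2\le Ch$.
\end{proof}

Note that $\hat\beta(k)=0$ whenever $\om(k)=0$. Hence the two lemmas imply that, for every slow $X$,
\begin{equation}\label{D0}
\int_0^tX(s)\,dD(s,k)\approx0 .
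\end{equation}

\begin{lm}\label{br}
For every slow $X$ and all $k,l\in\T$,
\begin{align}
\int_0^tX\,d[M(k),M^*(l)]&\approx\mathbf 1_{\{k=l\}}\int_0^tX(s)\int_\T R(k,k')|u(s,k')|^2\,dk'\,ds,\label{br1}\\
\int_0^tX\,d[M(k),M(-l)]&\approx0.\label{br2}
\end{align}
\end{lm}

\begin{proof}
Put $u_1=u$, $u_{-1}=Ku$, and likewise $M_1=M$, $M_{-1}=KM$. The two covariations are $[M(k),M_\tau^*(l)]$ with $\tau=1$ and $\tau=-1$. By \eqref{sym} and $KE_t=E_{-t}K$,
\[
dM_\tau=\tau e^{i\tau\om t/\eps}\sum_xY_x\hat\psi^{(\eps)}dw_x,\qquad
(I-K)\hat\psi^{(\eps)}=\sum_{\si=\pm1}\si e^{-i\si\om t/\eps}u_\si .
\]
So \eqref{Y} and Parseval's identity give
\[
\frac d{dt}[M(k),M_\tau^*(l)]_t=\tau\sum_{\si,\si'=\pm1}\si\si'\int_\T r(k,q)r(l,q)\,e^{i\Omega t/\eps}\,u_\si(t,k-q)\,u_{\si'}^*(t,l-q)\,dq,
\]
where
\[
\Omega=\om(k)-\tau\om(l)-\si\om(k-q)+\si'\om(l-q).
\]
Multiply by $X$ and integrate in time. The product $Xu_\si u_{\si'}^*$ is slow. By Lemma \ref{RL} and dominated convergence in $q$, every term with $\Omega\ne0$ for almost all $q$ is $\approx0$.

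If $k\ne l$, this covers all terms, by condition $\om)$. If $k=l=0$, both sides of \eqref{br1} and \eqref{br2} vanish, because $r(0,\cdot)=0$. If $k=l\ne0$, then
\[
\Omega=(1-\tau)\om(k)+(\si'-\si)\om(k-q).
\]
Since $\om(k)>0$ and the level sets of $\om$ are finite, only the two terms with $\tau=1$ and $\si=\si'$ remain. Their sum is
\[
\int_\T r^2(k,q)\big(|u(t,k-q)|^2+|u(t,q-k)|^2\big)\,dq=\int_\T R(k,k')|u(t,k')|^2\,dk' .\qedhere
\]
\end{proof}

\subsection*{Proof of Proposition \ref{LLN}}

Let $N(t,k)=\int_0^tu^*(s,k)\,dM(s,k)$. Apply It\^o's formula to $|u(t,k)|^2$. Using \eqref{D0} with $X=u^*(\cdot,k)$, \eqref{br1} with $X=1$, and \eqref{beta}, we get
\begin{equation}\label{en}
|u(t)|^2=|u(0)|^2+\int_0^t\cL|u(s)|^2\,ds+D'(t)+N(t)+N^*(t),\qquad D'(\cdot,k)\approx0 .
\end{equation}
We claim that $\wn Z_T\to0$ when $Z$ is any of $D$, $D'$, $M$, $N$.

For $Z=D$ or $D'$ we have $Z(\cdot,k)\approx0$, and hence
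\[
\wn Z_T^2\le\int_\T\E\sup_{t\le T}|Z(t,k)|^2\,dk\to0 .
\]

For $Z=M$ or $N$, write $Z(t,k)=\int_0^tX(s,k)\,dM(s,k)$ with $X=1$ or $X=u^*$. This is a stochastic integral in the algebra $H^m$, so it is continuous in $(t,k)$. By \eqref{qv} and Lemma \ref{slow}, each $Z(\cdot,k)$ is a square integrable martingale, and
\[
c_\eps(k,l):=\E\big(Z(T,k)Z^*(T,l)\big)=\E\int_0^TX(s,k)X^*(s,l)\,d[M(k),M^*(l)]_s
\]
is uniformly bounded. By \eqref{br1}, $c_\eps(k,l)\to0$ for $k\ne l$. By Fubini's theorem $\langle Z(t),f\rangle$ is a martingale. For $\|f\|\le1$, the inequalities of Doob and Cauchy--Schwarz give
\[
\E\sup_{t\le T}|\langle Z(t),f\rangle|^2\le4\int_{\T^2}c_\eps(k,l)f^*(k)f(l)\,dk\,dl\le4\|c_\eps\|_{L^2(\T^2)}\to0 .
\]
This proves the claim.

By \eqref{u} and \eqref{en}, we have $v_j(t)=\int_0^t\Lambda_jv_j(s)\,ds+Z_j(t)$ for $j=1,2$, where
\[
\Lambda_1=-\hat\beta/4,\quad Z_1=D+M,\qquad \Lambda_2=\cL,\quad Z_2=D'+N+N^* .
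\]
Each $\Lambda_j$ is bounded and symmetric on $L^2$. Moving it to the test function, we obtain
\[
\wn{v_j}_t\le\|\Lambda_j\|\int_0^t\wn{v_j}_s\,ds+\wn{Z_j}_T,\qquad t\le T.
\]
The left side is finite by Lemma \ref{slow}. Hence $\wn{v_j}_T\le e^{\|\Lambda_j\|T}\wn{Z_j}_T\to0$. \qed

\subsection*{Proof of part (i) of Theorem \ref{T1}}

We may assume that $m<3/2$ and that the $k_j$ are distinct. Then \eqref{L} holds, and continuity in $k$ was noted above.

We use the martingale central limit theorem in the following form \cite[Theorem 7.1.4]{EK}. Consider continuous $\mathbb R^d$-valued martingales starting from $0$. If their covariation matrices converge in probability, for each $t$, to a continuous deterministic function $c(t)$, then the martingales converge in law in $C([0,\infty);\mathbb R^d)$ to the centered Gaussian process with independent increments and covariance $c(t)$.

Apply Lemma \ref{br} with $X=1$, and Proposition \ref{LLN} with $v_2$ tested against $R(k_j,\cdot)$. We find that, in probability,
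\[
[M(k_i),M^*(k_j)]_t\to\delta_{ij}\int_0^t\cR(s,k_j)\,ds,\qquad[M(k_i),M(k_j)]_t\to0 .
\]
These relations determine the covariations of the real and imaginary parts. Since $D(\cdot,k_j)\approx0$, we conclude that, in law,
\[
\big((M+D)(\cdot,k_j)\big)_{j\le n}\ \longrightarrow\ \Big(\int_0^\cdot\cR^{1/2}(s,k_j)\,dB_{k_j}(s)\Big)_{j\le n}.
\]
The solution $z$ of $z(t)=\hat\psi(k)-\frac14\hat\beta(k)\int_0^tz(s)\,ds+\zeta(t)$ depends continuously on the path $\zeta\in C([0,\infty);\mathbb C)$. So \eqref{u} and the continuous mapping theorem give the convergence to \eqref{OU1}. \qed

\subsection*{Proof of part (ii) of Theorem \ref{T1}}

For smooth $\hat\psi$ this follows from $\wn{v_1}_T\to0$. By linearity and \eqref{cons}, replacing $\hat\psi\in L^2$ with a smooth $g$ changes the supremum by at most $2\|\hat\psi-g\|\,\|f\|$, almost surely and for every $\eps$. This can be made arbitrarily small. \qed

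\section{Homogeneous initial data}\label{s5}

We first show that the transposed propagator is a copy of the propagator, so that Section \ref{s4} applies to it. We then write the covariance of the solution, given the noise, in terms of this transpose. Both tightness and the identification of the limit follow from that formula.

\subsection{The propagator and its transpose}

Fix an orthonormal basis of the real Hilbert space $L^2$, and solve \eqref{sde} from each basis vector, starting at time $s$. By \eqref{cons} and polarization, these solutions are almost surely orthonormal at time $t\ge s$. They define a random real linear isometry $U_{s,t}$ of $L^2$. It depends only on the increments of the noise on $[s,t]$, and has the law of $U_{0,t-s}$.

The solution starting from an $\mathcal F_s$-measurable $g$ with $\E\|g\|^2<\infty$ equals $U_{s,t}g$. Indeed, this holds by linearity for finite combinations of basis vectors with $\mathcal F_s$-measurable coefficients, and extends by \eqref{cons}. The propagator for $u$ is the isometry
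\[
V_{s,t}=E_{-t}U_{s,t}E_s .
\]
By uniqueness $V_{0,t}=V_{s,t}V_{0,s}$ almost surely, and the two factors are independent.

Let $J_t=KE_t=E_{-t}K$. This is a symmetric isometric involution that commutes with $\hat\beta$, and $|J_tf(k)|=|f(-k)|$.

\begin{lm}\label{rev}
The random operators $V_{s,t}\tr$ and $J_tV_{0,t-s}J_t$ have the same law.
\end{lm}

\begin{proof}
For $\bx\in\Z^n$ and $\bs$ in the simplex $\Delta_n=\{0<s_1<\dots<s_n<t\}$, put
\[
G(\bs,\bx)=e^{(t-s_n)A}\,Y_{x_n}\,e^{(s_n-s_{n-1})A}\cdots Y_{x_1}\,e^{s_1A},
\]
with $G=e^{tA}$ for $n=0$. Iterating Duhamel's formula for \eqref{sde} gives, for $f,g\in L^2$,
\begin{equation}\label{chaos}
(U_{0,t}f,g)=\sum_{n\ge0}\sum_{\bx\in\Z^n}\int_{\Delta_n}(G(\bs,\bx)f,g)\,dw_{x_1}(s_1)\cdots dw_{x_n}(s_n).
\end{equation}
The series converges in mean square. Indeed, \eqref{bal} below shows that $\|e^{sA}\|\le1$ and $\sum_x\|Y_xf\|^2\le C\|f\|^2$, so the $n$-th remainder has second moment at most $\|f\|^2\|g\|^2(Ct)^n/n!$.

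By \eqref{sym},
\[
G(\bs,\bx)\tr=(-1)^nKG(\bs',\bx')K,\qquad\bs'=(t-s_n,\dots,t-s_1),\quad\bx'=(x_n,\dots,x_1).
\]
The processes $w'_x(s)=w_x(t-s)-w_x(t)$, $0\le s\le t$, are again independent standard Brownian motions. For deterministic $h\in L^2(\Delta_n)$,
\[
(-1)^n\int_{\Delta_n}h(\bs')\,dw_{x_1}(s_1)\cdots dw_{x_n}(s_n)=\int_{\Delta_n}h(\bs)\,dw'_{x'_1}(s_1)\cdots dw'_{x'_n}(s_n).
\]
If $h$ is the indicator of a box in $\Delta_n$, both sides are the same product of increments. The general case follows by It\^o's isometry.

Substituting into \eqref{chaos}, we get $(U_{0,t}f,g)=(f,KU'_{0,t}Kg)$, where $U'$ is driven by $w'$. So $U_{0,t}\tr$ has the law of $KU_{0,t}K$. Consequently $V_{s,t}\tr=E_{-s}U_{s,t}\tr E_t$ has the law of
\[
E_{-s}K\,E_{t-s}V_{0,t-s}\,KE_t=J_tV_{0,t-s}J_t.\qedhere
\]
\end{proof}

\begin{cor}\label{dual}
Let $f\in C^\infty(\T)$ and $0\le s\le t\le T$. Then
\begin{equation}\label{d1}
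\E\|V_{s,t}\tr f-f\|^4\le C(t-s)^2,
\end{equation}
where $C$ depends only on $T$ and $\sup|f|$. Moreover, as $\eps\to0$,
\begin{gather}
\sup_{\|g\|\le1}\E\big|\big(V_{s,t}\tr f-e^{-\hat\beta(t-s)/4}f,\,g\big)\big|\to0,\label{d2}\\
\|\cE_0^{1/2}V_{0,t}\tr f\|^2\to(f,\bar\cE(t)f)\quad\text{in probability.}\label{d3}
\end{gather}
\end{cor}

\begin{proof}
Let $\phi$ be the solution of \eqref{u} with $\phi(0)=J_tf$. These data satisfy \eqref{L} with $m=1$ and $L=\sup|f|$. By Lemma \ref{rev}, $V_{s,t}\tr f$ has the law of $J_t\phi(t-s)$, while $f=J_t\phi(0)$.

The left side of \eqref{d1} is therefore at most $\int_\T\E|\phi(t-s,k)-\phi(0,k)|^4dk$, and Lemma \ref{slow} applies. The expectation in \eqref{d2} equals $\E|(v_1(t-s),J_tg)|$, where $v_1$ is formed from $\phi$, and Proposition \ref{LLN} applies. Finally, the left side of \eqref{d3} has the law of $\int_\T\cE_0(k)|\phi(t,-k)|^2dk$, and $|\phi(0,-k)|=|f(k)|$. By the statement about $v_2$ and the symmetries of $\cL$, this converges in probability to
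\[
\int_\T\cE_0\;e^{t\cL}|f|^2\,dk=\int_\T|f|^2\,e^{t\cL}\cE_0\,dk .\qedhere
\]
\end{proof}

\subsection{Conditioning on the noise}

From now on $u=\tilde\psi^{(\eps)}$ starts from the data \eqref{data}.

\begin{lm}\label{gauss}
Given the noise $w=(w_x)$, the variables $(u(t),f)$, for $t\ge0$ and $f\in C^\infty(\T)$, are jointly Gaussian and centered, with covariance
\begin{equation}\label{cov}
\Gamma_\eps(t,f;s,g)=\tfrac12\big(V_{0,t}\tr f,\ \cE_0V_{0,s}\tr g\big).
\end{equation}
\end{lm}

\begin{proof}
A partial sum $\hat\psi_n$ of \eqref{data} belongs to $L^2$, so the corresponding solution satisfies $(u^n(t),f)=(\hat\psi_n,V_{0,t}\tr f)$. Let $n\to\infty$ with $\eps$ fixed. By Proposition \ref{wp} in $H^{-m}$, the left side converges in mean square, and
\[
(u(t),f)=\mathrm{Re}\sum_y\xi_y\big\langle e_y,\cE_0^{1/2}V_{0,t}\tr f\big\rangle .
\]
The $\xi_y$ are independent of $w$, and their coefficients are functions of $w$. The lemma follows from Parseval's identity.
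\end{proof}

\subsection{Tightness}

Let $f=e_y$ or $f=ie_y$, and let $s\le t\le T$. Given $w$, the variable $(u(t)-u(s),f)$ is a centered Gaussian with variance
\[
\tfrac12\big\|\cE_0^{1/2}V_{0,s}\tr(V_{s,t}\tr f-f)\big\|^2\le\tfrac12\|\cE_0\|_\infty\|V_{s,t}\tr f-f\|^2 .
\]
By \eqref{d1}, its fourth moment is at most $C(t-s)^2$, uniformly in $y$ and $\eps$. Choose $m'\in(1/2,m)$. Since $\sum_y(1+y^2)^{-m'}<\infty$, Minkowski's inequality gives
\[
\E\|u(t)-u(s)\|^4_{H^{-m'}}\le C(t-s)^2 .
\]
The initial value does not depend on $\eps$. So, by Kolmogorov's criterion, the norm of $u$ in the H\"older space $C^{1/8}([0,T];H^{-m'})$ is bounded in probability, uniformly in $\eps$. The embedding $H^{-m'}\subset H^{-m}$ is compact. By the Arzel\`a--Ascoli theorem, the laws of $u$ are tight in $C([0,\infty);H^{-m})$.

\subsection{Proof of Theorem \ref{T2}}

Fix $s\le t$ and smooth $f,g$. The operator $\Sigma=V_{0,s}\cE_0V_{0,s}\tr$ is symmetric, has norm at most $\|\cE_0\|_\infty$, and is independent of $V_{s,t}$. By \eqref{cov},
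\[
2\Gamma_\eps(t,f;s,g)=(V_{s,t}\tr f,\Sigma g)
=\big(V_{s,t}\tr f-e^{-\hat\beta(t-s)/4}f,\,\Sigma g\big)+\big(e^{-\hat\beta(t-s)/4}f,\,\Sigma g\big).
\]
Conditioning on $\Sigma g$ and using \eqref{d2}, we see that the first term tends to $0$ in mean. The limit of the second is given by \eqref{d3} at time $s$ and polarization. Thus, in probability,
\begin{equation}\label{lim}
\Gamma_\eps(t,f;s,g)\to\tfrac12\big(e^{-\hat\beta(t-s)/4}f,\ \bar\cE(s)g\big).
\end{equation}

By \eqref{beta} and \eqref{cR} we have $\partial_t\bar\cE=-\frac12\hat\beta\bar\cE+\cR$, that is,
\[
\bar\cE(s)=e^{-\hat\beta s/2}\cE_0+\int_0^se^{-\hat\beta(s-s')/2}\,\cR(s')\,ds'.
\]
Comparing with \eqref{OU2}, we see that the limit in \eqref{lim} is the covariance of $(\bar\psi_*(t),f)$ and $(\bar\psi_*(s),g)$. The process $\bar\psi_*$ is centered and Gaussian. For any times $t_1,\dots,t_n$ and smooth $f_1,\dots,f_n$, Lemma \ref{gauss} and bounded convergence therefore give
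\begin{align*}
\E\exp\Big\{i\sum_j(u(t_j),f_j)\Big\}
&=\E\exp\Big\{-\frac12\sum_{j,j'}\Gamma_\eps(t_j,f_j;t_{j'},f_{j'})\Big\}\\
&\longrightarrow\E\exp\Big\{i\sum_j(\bar\psi_*(t_j),f_j)\Big\}.
\end{align*}
These expectations determine a law on $C([0,\infty);H^{-m})$. Together with tightness, this proves the theorem. \qed

\appendix

\section{Proof of Proposition \ref{wp}}\label{app}

If $\hat\alpha(0)>0$, then $\om$ is smooth. Otherwise, by a2), $\om(k)$ is $|\sin\pi k|$ times a smooth function. In both cases $\om$ is smooth on the closed interval $[0,1]$, with equal values at the endpoints. Two integrations by parts give $\check\om_y=O(y^{-2})$, so $\om\in H^m$ for all $m<3/2$.

For $m>1/2$ the space $H^m$ is an algebra: $\|fg\|_{H^m}\le C\|f\|_{H^m}\|g\|_{H^m}$. Hence, for $1/2<m<3/2$, multiplication by $\om$ is bounded on $H^m$ and, by duality, on $H^{-m}$. It is clearly bounded on $L^2$. The same holds for $\hat\beta$, and $K$ is an isometry. So $A$ is bounded on all these spaces.

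On the lattice, $Y_x$ involves only the sites $x-1,x,x+1$, where the weights $(1+y^2)^m$ are comparable. Therefore $\sum_x\|Y_xf\|_{H^m}^2\le C\|f\|_{H^m}^2$.

Thus \eqref{sde} is an equation in a separable Hilbert space whose drift is Lipschitz and whose diffusion coefficient is Lipschitz in the Hilbert--Schmidt norm. Such an equation has a unique continuous adapted solution, see \cite[Theorem 7.4]{DZ}. The mean square bound follows from It\^o's isometry and Gronwall's inequality.

Finally, use \eqref{Y}, Parseval's identity, the symmetry of $r(k,k-l)$ in $k$ and $l$, and \eqref{beta}. For $f\in L^2$ they give
\begin{equation}\label{bal}
\sum_x\|Y_xf\|^2=\frac14\int_\T\hat\beta\,|f-Kf|^2\,dk=-2(f,Af).
\end{equation}
Also $(f,Y_xf)=0$, by \eqref{sym}. It\^o's formula now yields $d\|\hat\psi^{(\eps)}(t)\|^2=0$. \qed

\end{document}
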